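\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pthm}[thm]{Prior Results}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\M}{\mathrm{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}

\title{Complete Subvarieties of $\M_{g,n}$ at Infinite Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaz proved that a complete subvariety of $\M_g$ has dimension at most $g-2$, while the largest known examples have dimension about $\log_2 g$. We show that his bound is attained at infinite $p$-adic level. The space of smooth curves over $\mathbb{C}_p$ with full level $p^\infty$ structure contains nonempty compact subsets that are locally cut out by $2g-1$ analytic equations, and in no \'etale tower do fewer equations suffice. The corresponding maximal dimension for $\M_{g,n}$ is $g-1$ for every $n\ge1$. This follows from an infinite level form of Choi's lifting conjectures, which fail at finite level in characteristic $0$. Our method uses the Hodge--Tate period map in place of branched covers. The subvarieties we obtain are not defined at a finite level, and the algebraic problem remains open.
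\end{abstract}

\maketitle

\section{Introduction}

Let $\cM_{g,n}$ be the stack of smooth $n$-pointed curves of genus $g\ge2$, and let $\M_{g,n}$ be its coarse space. Following \cite{Cho23}, write $r(g,n)$ for the maximal dimension of a complete subvariety of $\M_{g,n}$, and put $r(g)=r(g,0)$. The problem of computing these numbers goes back to Oort \cite{Oor74}. Its central question is whether Diaz's bound $r(g)\le g-2$ is sharp. The known lower bounds are logarithmic in $g$, and the question is open already for $g=4$.

We answer this question after enlarging the class of subvarieties. Fix a prime $p$ and an algebraically closed complete extension $K$ of $\Q_p$, for instance $\mathbb{C}_p$. We allow passage to the limit of a tower of finite \'etale covers, and we allow equations that are uniform limits of analytic functions from the finite levels. A \emph{complete subvariety of dimension $d$ at infinite level} is a nonempty compact set that is locally cut out by $e-d$ such equations in a tower of dimension $e$ (Definition \ref{defn:complete}). Let $r_\infty(g,n)$ be the largest $d$ that occurs, and put $r_\infty(g)=r_\infty(g,0)$.

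\begin{thm}\label{thm:main1}
For every $g\ge2$ and every prime $p$, we have $r_\infty(g)=g-2$. Moreover, there is a nonempty open subset $\Omega\subseteq\M_g^{\an}$ such that each $K$-point of $\Omega$ lies on a complete subvariety of dimension $g-2$ at infinite level.
\end{thm}

In particular, $\cM_4$ contains complete surfaces at infinite level, and they pass through a Zariski dense set of points. Our second result treats pointed curves.

\begin{thm}\label{thm:main2}
For $g\ge2$ and $n\ge1$, we have $r_\infty(g,n)=g-1$, and this dimension is attained through each $K$-point of $\M_{g,n}$ lying over $\Omega$. If $g\ge3$, every $K$-point of $\M_{g,n}$ lies on a complete surface at infinite level.
\end{thm}

These theorems do not improve the known bounds on $r(g)$ itself. They show that any proof of $r(g)<g-2$ in characteristic $0$ must use a property of algebraic subvarieties that is lost in $p$-adic \'etale towers. We return to this in \S\ref{sec:finite}. For comparison, we recall the situation at finite level.

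\begin{Pthm}\label{Pthm:results}
\begin{enumerate}
\item $r(g)\le g-2$, and $r(g,n)\le g-1$ for $n\ge1$.
\item For $g\ge3$, each point of $\M_g$ lies on a complete curve.
\item $r(g)\ge d$ for $g\ge2^{d+1}$ in characteristic $\ne2$, and for $g\ge3\cdot2^{d-1}$ in characteristic $>2$.
\item In positive characteristic, $r(g,n)=r(g)+1$ for $n\ge1$.
\end{enumerate}
\end{Pthm}

Part (1) is due to Diaz \cite{Dia84}, and to Looijenga \cite{Lo95} in arbitrary characteristic. Part (2) comes from the Satake compactification; see \cite{GR26} for recent explicit curves in $\M_3$. The two bounds in (3) are due to Zaal \cite{Za05} and Choi \cite{Cho23}. Both iterate the Kodaira--Parshin construction, which doubles the genus for each new dimension. Choi deduced (4) from his lifting conjectures. These say that a family of smooth pointed curves acquires a further disjoint section after a finite base change. He proved them in positive characteristic, and disproved them in characteristic $0$ for $g\ge3$ and $n>2g+2$. We show that their infinite level form holds in characteristic $0$.

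\begin{thm}\label{thm:lift}
Let $C\to S$ be a family of smooth curves of genus $g\ge2$ with $n\ge1$ marked points, and let $x$ be an unmarked $K$-point of $C$. There are an \'etale tower over $S$ and a subset $T\subseteq C_\infty$, cut out by one equation, with the following properties.
\begin{enumerate}
\item $T$ misses the marked points and contains a point above $x$.
\item $T\to S_\infty$ is proper and surjective, with finite fibers.
\end{enumerate}
\end{thm}

We now describe the construction behind Theorem \ref{thm:main1}. Let $\Lambda=\Z_p^{2g}$, with its standard symplectic form. A curve with full level $p^\infty$ structure determines a Lagrangian subspace $W\subseteq\Lambda\otimes K$, the Hodge--Tate filtration of its Jacobian. If the curve is singular, then $W$ is also isotropic for a second alternating form with coefficients in $\Q_p$. We call an isotropic subspace \emph{irrational} if no such second form vanishes on it. A plane can already be irrational, and containing a given isotropic plane imposes only $2g-1$ conditions on $W$.

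\begin{thm}\label{thm:themain}
Let $P\subseteq\Lambda\otimes K$ be an irrational plane, and let $Z_P$ be the locus of stable curves with full level $p^\infty$ structure whose Hodge--Tate filtration contains $P$. Then $Z_P$ is nonempty and compact, it is cut out by $2g-1$ equations, and it consists of smooth curves.
\end{thm}

The ambient tower is specified in \S\ref{sec:unpointed}. Nonemptiness comes from the nonvanishing of the class $\lambda_g\lambda_{g-1}$.

Several ingredients are due to others. Faber \cite{Fab99} singled out $\lambda_g\lambda_{g-1}$ as a class vanishing on the boundary of $\overline{\cM}_g$. Faber and van der Geer \cite{FvdG04} proposed to build complete subvarieties in positive characteristic from the $p$-ranks of Jacobians and Prym varieties, and theirs is the closest earlier construction to ours. The period map is due to Scholze \cite{Sch15}, and its toroidal extension to Pilloni and Stroh \cite{PS16}. Reinecke \cite{Rei19} applied their work to the cohomological dimension of $\cM_g$ at infinite level. Our upper bound is Diaz's argument, combined with a maximum principle for towers. The proof of Theorem \ref{thm:lift} follows the genus $0$ argument of \cite{Cho23}, with differentials produced by a limit process of Coleman \cite{Col84}.

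\medskip
\noindent\textbf{Plan of the paper.} In \S\ref{sec:infinite} we define complete subvarieties at infinite level and bound their dimension. In \S\ref{sec:planes} we study irrational planes and the loci they define. In \S\ref{sec:results} we prove the theorems above and compare them with the algebraic problem.

\medskip
\noindent\textbf{Notation.} Schemes are quasi-projective over $K$ unless stated otherwise, and varieties are irreducible. We write $Y^{\an}$ for the Berkovich space of $Y$, and affinoid means strictly affinoid. For a family $f:C\to S$ of pointed curves, $\omega$ is the relative dualizing sheaf, $s_1,\dots,s_n$ are the sections, and $D_1,\dots,D_n$ are their images. The Hodge bundle is $\E=f_*\omega$, and $\lambda_i=c_i(\E)$.

We give a vector bundle $\cV$ a continuous norm by realizing it as a subbundle of a sum of copies of $\cO(1)$ and restricting the maximum norm. Over an algebraically closed complete field, each fiber then has an orthonormal basis. Any two such norms are equivalent over a compact set.

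\section{Infinite level, a maximum principle and the upper bound}\label{sec:infinite}

\subsection{Complete subvarieties at infinite level}

A \textbf{tower} over $Y$ is a sequence $\cdots\to Y_1\to Y_0=Y$ of finite surjective morphisms. It is \textbf{\'etale} if these morphisms are. Put $Y_\infty=\varprojlim Y_m^{\an}$. This is a locally compact space, and its projections to the $Y_m^{\an}$ are proper and surjective. For $y\in Y_\infty$, let $\cH(y)$ be the completed union of the residue fields of its images. If $U$ is a subset of some level, then $U_m$ and $U_\infty$ denote its preimages at higher levels. Towers pull back along any morphism $Y'\to Y$, and we write $Y'_\infty$ for the resulting limit.

\begin{defn}\label{defn:analytic}
Let $\cV$ be a vector bundle on $Y$ and let $O\subseteq Y_\infty$ be open. An \textbf{analytic section} of $\cV$ on $O$ is a collection of vectors $s(y)\in\cV\otimes\cH(y)$, $y\in O$, with the following property. For each affinoid domain $U$ of finite level with $U_\infty\subseteq O$ and each $\epsilon>0$, some $U_m$ has a finite cover by affinoid domains $U^i$ with sections $s^i\in\cV(U^i)$ such that $\|s-s^i\|<\epsilon$ on $U^i_\infty$.
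\end{defn}

The function $\|s\|$ is then continuous. Analytic sections are preserved by sums, tensor products, pullbacks and extensions of $K$. In an \'etale tower, the local approximations can be made global.

\begin{lem}\label{lem:approx}
Suppose that the tower is \'etale. Let $U\subseteq Y^{\an}$ be an affinoid domain, let $f_1,\dots,f_c$ be analytic functions near $U_\infty$, and let $\epsilon>0$. Then there are $m$, a finite \'etale surjection $V\to U_m$ and $\phi_1,\dots,\phi_c\in\cO(V)$ with $|f_i-\phi_i|<\epsilon$ on $V_\infty$.
\end{lem}

\begin{proof}
We may assume $|f_i|\le1$ on $U_\infty$. The approximations in Definition \ref{defn:analytic} glue to compatible sections of $\cO^+/p^k$ for all $k$. Thus $f_i$ is a section of the completed structure sheaf $\widehat{\cO}$ on the pro-\'etale cover $U_\infty$ of $U$. By \cite[Proposition 4.8 and its proof]{Sch13}, there is an inverse system of finite \'etale covers $U'_j\to U$ that is affinoid perfectoid. By \cite[Lemma 4.6]{Sch13}, so is the system $U'_j\times_UU_m$. By \cite[Lemma 4.10]{Sch13}, the rings $\cO(U'_j\times_UU_m)$ have dense union in the sections of $\widehat{\cO}$ on this system. Take $V=U'_j\times_UU_m$ with $j$ and $m$ large.
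\end{proof}

\begin{defn}\label{defn:complete}
A closed subset $Z\subseteq Y_\infty$ is \textbf{cut out by $c$ equations} if each of its points has an open neighborhood in which $Z$ is the common zero set of $c$ analytic functions.

A \textbf{complete subvariety of $\cM_{g,n}$ of dimension $d$ at infinite level} consists of
\begin{enumerate}
\item a scheme $Y$ of pure dimension with a quasi-finite morphism $Y\to\cM_{g,n}$,
\item an \'etale tower over $Y$, and
\item a nonempty compact subset $Z\subseteq Y_\infty$ cut out by $\dim Y-d$ equations.
\end{enumerate}
\end{defn}

A complete subvariety of $\M_{g,n}$ has a finite cover $Y$ that maps to the stack, and we may take $Z=Y^{\an}$. Hence $r(g,n)\le r_\infty(g,n)$ over $K$. Conversely, if the equations of $Z$ come from a finite level, then by GAGA they define a complete algebraic subvariety of dimension at least $d$.

Note that $d$ is defined by counting equations, and our upper bounds refer to this count. Corollary \ref{cor:size} shows that $Z$ is at least $d$-dimensional in other natural senses too.

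\subsection{A maximum principle}

The next result replaces the fact that a quasi-affine scheme contains no complete curve.

\begin{prop}\label{prop:max}
Let $Y$ be quasi-affine, with all irreducible components of dimension $>c$, and fix an \'etale tower over $Y$. Then a compact subset $Z\subseteq Y_\infty$ cut out by $c$ equations is empty.
\end{prop}

\begin{proof}
Suppose $Z\ne\emptyset$. After replacing $Y$ by some $Y_m$, there are finitely many open sets $O^\alpha\subseteq Y^{\an}$ covering the image of $Z$, such that $Z$ is defined by $c$ functions on each $O^\alpha_\infty$. Embed $Y$ as an open subscheme of an affine scheme $\overline Y$. The topology of $\overline Y^{\an}$ is generated by the functions $|h|$ with $h\in\cO(\overline Y)$. By compactness, there are $h_1,\dots,h_e\in\cO(\overline Y)$ and $\delta>0$ such that, for every $z\in Z$, the set
\[
U(z)=\bigl\{y\in\overline Y^{\an}:\ \bigl||h_j(y)|-|h_j(z)|\bigr|\le\delta\text{ for all }j\bigr\}
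\]
lies in some $O^\alpha$. We may assume that the $h_j$ include $1$ and generate $\cO(\overline Y)$.

Choose $z\in Z$ maximizing $\sum_j|h_j|$. Put $\rho_j=|h_j(z)|$ and $U=U(z)$. We may enlarge $K$ and replace $Z$ by its preimage, so we assume that $z$ is a $K$-point and that $|K^\times|=\mathbb{R}_{>0}$. Then $U$ is an affinoid domain. Let $\partial U\subseteq U$ be the compact set on which at least one of the defining inequalities is an equality.

For $y\in Z\cap U_\infty$, the inequality $\log t\le t-1$ gives
\[
\sum_{\rho_j>0}\rho_j\log\frac{|h_j(y)|}{\rho_j}\ \le\ \sum_j\bigl(|h_j(y)|-\rho_j\bigr)\ \le\ 0 .
\]
The first inequality is strict unless $|h_j(y)|=\rho_j$ for all $j$. Therefore $\prod_{\rho_j>0}(|h_j|/\rho_j)^{\rho_j}<1$ on the compact set $Z\cap(\partial U)_\infty$. This persists when the exponents are replaced by nearby positive rational numbers. Clearing denominators, we obtain a monomial $h$ in the $h_j$ with $|h|<|h(z)|$ on $Z\cap(\partial U)_\infty$.

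Thus the compact set
\[
F=\{y\in(\partial U)_\infty:\ |h(y)|\ge|h(z)|\}
\]
misses $Z$. If $f_1,\dots,f_c$ define $Z$ near $U_\infty$, there is $\epsilon>0$ with $\max_i|f_i|>\epsilon$ on $F$. Take $V$ and $\phi_i$ as in Lemma \ref{lem:approx}. Lift $z$ to $V_\infty$, and let $v\in V(K)$ be the image of this lift. Since $|\phi_i(v)|<\epsilon$, we may subtract constants and assume $\phi_i(v)=0$. Let $B$ be an irreducible component of $\{\phi_1=\dots=\phi_c=0\}\subseteq V$ through $v$. It is an affinoid space of positive dimension.

The function $|h|$ attains its maximum on $B$ at a point $b$ of the Shilov boundary. Such a point reduces to a generic point of the reduction of $B$, while interior points reduce to closed points \cite[\S\S2.4--2.5]{Ber90}. As the reduction has pure dimension $\dim B>0$, the point $b$ is not interior. On the other hand, $U\setminus\partial U$ is open in $\overline Y^{\an}$ and $B\to U$ is finite, so every point of $B$ above $U\setminus\partial U$ is interior. Hence $b$ lies above $\partial U$. A lift of $b$ to $V_\infty$ now maps to a point of $F$ at which all $|f_i|<\epsilon$. This is a contradiction.
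\end{proof}

\begin{cor}\label{cor:size}
Let $Z$ be a complete subvariety of dimension $d$ at infinite level, and embed $\M_{g,n}$ in a projective space. Then $Z$ meets the intersection of any $d$ hyperplanes. Moreover, for some $z\in Z$, the residue field of $\cH(z)$ has transcendence degree at least $d$ over that of $K$.
\end{cor}

\begin{proof}
The complement of a hyperplane in $Y$ is quasi-finite over an affine space, hence quasi-affine. If $d\ge1$, then $Z$ meets the hyperplane by Proposition \ref{prop:max}. The intersection is cut out by one more equation, so the first assertion follows by induction. For the second, extend $K$ and take $d$ hyperplanes whose coefficients have algebraically independent reductions. We obtain $z\in Z$ such that the closure of its reduction in projective space meets a generic linear subspace of codimension $d$. This closure has dimension at least $d$.
\end{proof}

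\subsection{Application to Diaz's bound}

We use the following degeneration lemma, which is essentially contained in \cite{Dia84}.

\begin{lem}\label{lem:diaz}
Let $C$ be a family of smooth curves over $K[[t]]$, and let $x_1,\dots,x_k$ be distinct sections, two of which meet. Suppose that $\sum a_ix_i$ is a nonzero principal divisor on the generic fiber. Then the special fiber $C_0$ carries a nonconstant function of degree at most $\max(k,\sum|a_i|)$ whose divisor is supported on fewer than $k$ points.
\end{lem}

\begin{proof}
Write $\sum a_ix_i=\operatorname{div}F$ on $C$, with $F=1$ along an auxiliary section disjoint from the $x_i$. If $F|_{C_0}$ is nonconstant, it is the required function.

Otherwise $F=1+t^eh$ with $e\ge1$ and $h_0=h|_{C_0}\ne0$. The function $h_0$ vanishes on the auxiliary section, so it is nonconstant. The form $dh/F=t^{-e}dF/F$ is a section of $\omega(\sum x_i)$ on the generic fiber and is regular at the generic point of $C_0$. Hence it is a section on all of $C$, and $dh_0$ has at most $k$ poles counted with multiplicity. If $h_0$ has $q$ distinct poles, this says $\deg h_0+q\le k$. Now $dh_0$ has a zero $w$, and $h_0-h_0(w)$ has at most $\deg h_0-1$ distinct zeros. Its divisor is therefore supported on at most $k-1$ points.
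\end{proof}

\begin{thm}\label{thm:upper}
We have $r_\infty(g)\le g-2$, and $r_\infty(g,n)\le g-1$ for $n\ge1$.
\end{thm}

\begin{proof}
Let $Z\subseteq Y_\infty$ be as in Definition \ref{defn:complete}, put $c=\dim Y-d$, and let $C\to Y$ be the family of curves. For a tuple $a=(a_1,\dots,a_k)$ of nonzero integers with sum $0$, where $k\ge2$, let $H_a$ be the locus in the $k$-fold fiber power of $C$ where the points $x_i$ are distinct and $\sum a_ix_i$ is principal. Away from the diagonals, it is the zero locus of a section of the Jacobian. So its components have dimension at least
\[
\dim Y+k-g\ \ge\ \dim Y+2-g .
\]

Every curve has a nonconstant function. We may therefore choose $a$, with $k$ minimal, such that the preimage $Z'$ of $Z$ in $(H_a)_\infty$ is nonempty. Put $H=H_a$. Its closure $\overline H$ in the fiber power is proper over $Y$. By Lemma \ref{lem:diaz}, the image of $\overline H\setminus H$ in $Y$ lies in the union of the images of finitely many $H_{a'}$ with $a'$ of length less than $k$. This can be checked on $K$-points, as the sets are constructible. By the minimality of $k$, the set $Z$ misses this image. Hence $Z'$ is the whole preimage of $Z$ in $\overline H_\infty$, and it is compact. It is also cut out by $c$ equations.

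Let $\mathcal{P}\subseteq\cM_{g,k}$ be the closed substack where $\sum a_ix_i=\operatorname{div}F$ for some function $F$. The form $dF/F$ has $b=2g-2+k$ zeros. Let $\sigma_1,\dots,\sigma_b$ be the elementary symmetric functions of the values of $F$ at these zeros. The ratios $\sigma_j^b/\sigma_b^j$ are regular functions on $\mathcal{P}$. By the Riemann existence theorem, they define a quasi-finite map to an affine space. Thus the coarse space of $\mathcal{P}$ is quasi-affine.

If $n=0$, then $H\to\mathcal{P}$ is quasi-finite, so $H$ is quasi-affine. Proposition \ref{prop:max} gives $\dim Y+2-g\le c$, that is, $d\le g-2$.

If $n\ge1$, let $H'\subseteq H$ be the locus $s_1=x_1$, and let $H''$ be its complement. The maps $\cM_{g,m+1}\to\cM_{g,m}$ are affine for $m\ge1$. So each of $H'$ and $H''$ is quasi-finite over a stack that is affine over $\mathcal{P}$, and both are quasi-affine. Their components have dimension at least $\dim Y+1-g$. Apply Proposition \ref{prop:max} to $H'$ if $Z'$ meets $H'_\infty$, and to $H''$ otherwise. We get $d\le g-1$.
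\end{proof}

\section{Irrational planes}\label{sec:planes}

Recall that $\Lambda=\Z_p^{2g}$ with $g\ge2$. Let $\langle\ ,\ \rangle$ be its symplectic form. The following condition is modeled on the definition of Drinfeld's upper half space.

\begin{defn}
Let $L$ be a field containing $\Q_p$. An isotropic subspace of $\Lambda\otimes L$ is \textbf{irrational} if every $\Q_p$-valued alternating form on $\Lambda$ that vanishes on this subspace is a multiple of $\langle\ ,\ \rangle$.
\end{defn}

This does not change when $L$ is enlarged. An isotropic subspace containing an irrational one is irrational.

\begin{lem}\label{lem:exist}
Irrational planes exist in $\Lambda\otimes K$, and every irrational Lagrangian $W\subseteq\Lambda\otimes K$ contains one.
\end{lem}

\begin{proof}
The field $K$ contains $\mathbb{C}_p$, so it has infinite transcendence degree over $\Q_p$. Hence the variety of isotropic planes has a $K$-point that is generic over $\Q_p$. A $\Q_p$-valued form $\beta$ vanishing on this plane vanishes on all isotropic planes. Then $\beta(v,\cdot)$ is proportional to $\langle v,\cdot\rangle$ for every $v$, so $\beta$ is a multiple of $\langle\ ,\ \rangle$.

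For the second claim, choose a basis of $W$ defined over a finitely generated extension $L\subseteq K$ of $\Q_p$. Take $v_1,v_2\in W$ whose $2g$ coordinates in this basis are algebraically independent over $L$. A $\Q_p$-valued form vanishing at $(v_1,v_2)$ vanishes on $W$.
\end{proof}

\begin{defn}
Fix a tower over $Y$ and a vector bundle $\E$ of rank $g$ on $Y$. A \textbf{period map} is a $\Z_p$-linear map $\theta$ from $\Lambda$ to the analytic sections of $\E$ on $Y_\infty$ such that, for every $y\in Y_\infty$, the induced map
\[
\Lambda\otimes\cH(y)\longrightarrow\E\otimes\cH(y)
\]
is surjective with Lagrangian kernel $W_y$. We extend $\theta$ linearly to $\Lambda\otimes K$. For an isotropic plane $P\subseteq\Lambda\otimes K$, we put
\[
Z_P=\{y\in Y_\infty:\ P\subseteq W_y\}.
\]
\end{defn}

For the rest of this section, $\theta$ is a period map.

\begin{prop}\label{prop:open}
The set of $y\in Y_\infty$ for which $W_y$ is irrational is open.
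\end{prop}

\begin{proof}
The symplectic form identifies $\bigwedge^2\Lambda$ with the lattice of alternating forms on $\Lambda$, and $\E\otimes\cH(y)$ with $W_y^\vee$. The restriction of a form $\beta$ to $W_y$ then becomes $(\wedge^2\theta)(\beta)(y)$. This depends only on the class of $\beta$ in the quotient $Q$ of the lattice by $\Z_p\langle\ ,\ \rangle$. By linearity in $\beta$, the norm $\|(\wedge^2\theta)(\beta)(y)\|$ is continuous on $Q\times Y_\infty$. Its minimum over the compact set $Q\setminus pQ$ is therefore continuous in $y$. This minimum is positive exactly when $W_y$ is irrational.
\end{proof}

Let $v_1,v_2$ be a basis of $P$, and choose $v_3\in\Lambda\otimes K$ with $\langle v_1,v_3\rangle\ne0$. Put $\theta_i=\theta(v_i)$. Since $W_y$ is isotropic, for $t_0,t_1$ in any extension of $\cH(y)$ we have
\begin{equation}\label{eq:key}
\theta_1(y)=0\quad\text{and}\quad t_0\theta_2(y)+t_1\theta_3(y)=0\qquad\Longrightarrow\qquad t_1=0 .
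\end{equation}
This removes one of the $2g$ equations $\theta_1=\theta_2=0$.

\begin{prop}\label{prop:equations}
The set $Z_P$ is cut out by $2g-1$ equations.
\end{prop}

\begin{proof}
It is closed, being the zero set of $\theta_1$ and $\theta_2$. Let $y\in Z_P$. By \eqref{eq:key}, $\theta_3(y)\ne0$. Near $y$, trivialize $\E$ and write $\theta_i=(\theta_{i1},\dots,\theta_{ig})$, where $\theta_{31}$ does not vanish. Consider the functions
\[
\theta_{1j}\quad(1\le j\le g),\qquad \theta_{2j}\theta_{31}-\theta_{21}\theta_{3j}\quad(2\le j\le g).
\]
They vanish on $Z_P$. At a common zero, $\theta_1=0$ and $\theta_2$ is a multiple of $\theta_3$, so $\theta_2=0$ by \eqref{eq:key}.
\end{proof}

To show that $Z_P$ is nonempty, we check that analytic sections are still obstructed by Euler classes.

\begin{lem}\label{lem:euler}
Let $Y$ be a projective variety with a tower, and let $\cV$ be a vector bundle of rank $e$ with a nowhere vanishing analytic section $s$ on $Y_\infty$. Then $\int_Yc_e(\cV)\gamma=0$ for every polynomial $\gamma$ in Chern classes of vector bundles on $Y$.
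\end{lem}

\begin{proof}
By compactness, $\|s\|>\epsilon$ for some $\epsilon\in|K^\times|$. Choose $m$, a finite affinoid cover $U^i$ of $Y_m^{\an}$ and sections $s^i$ with $\|s-s^i\|<\epsilon$. In the total space of $\cV$ over $Y_m^{\an}$, let $B$ be the set defined over $U^i$ by $\|w-s^i\|<\epsilon$. These conditions agree on overlaps by the ultrametric inequality. The set $B$ is open, because its complement is a finite union of closed sets. It misses the zero section.

The projection $B\to Y_m^{\an}$ is separated and smooth, and its geometric fibers are open polydiscs. For a prime $\ell\ne p$, such a morphism induces an isomorphism on \'etale cohomology with coefficients in $\Z/\ell^k$ \cite[\S7.4]{Ber93}. Moreover, $Y_m$ and $Y_m^{\an}$ have the same cohomology with these coefficients \cite[\S7.5]{Ber93}. The pullback of $c_e(\cV)$ vanishes on the complement of the zero section, hence on $B$. So $c_e(\cV)$ vanishes in $H^{2e}(Y_m,\Z/\ell^k(e))$ for all $k$. Now multiply by $\gamma$ and integrate over a component of $Y_m$ that dominates $Y$.
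\end{proof}

\begin{thm}\label{thm:nonempty}
Suppose that $Y$ is a projective variety and that $\int_Yc_g(\E)c_{g-1}(\E)\gamma\ne0$ for some polynomial $\gamma$ in Chern classes of degree $\dim Y-2g+1$. Then $Z_P\ne\emptyset$ for every isotropic plane $P$.
\end{thm}

\begin{proof}
On $Y\times\PP^1$, consider $\cV=\E\oplus\E(1)$ and its analytic section $(\theta_1,\ t_0\theta_2+t_1\theta_3)$. If $h$ is the class of a point of $\PP^1$, then
\[
c_{2g}(\cV)=c_g(\E)\bigl(c_g(\E)+c_{g-1}(\E)h\bigr),
\qquad
\int_{Y\times\PP^1}c_{2g}(\cV)\gamma=\int_Yc_g(\E)c_{g-1}(\E)\gamma\ne0 .
\]
By Lemma \ref{lem:euler}, the section has a zero. By \eqref{eq:key}, this zero lies above a point of $Z_P$.
\end{proof}

\section{Results on complete subvarieties and the lifting problem}\label{sec:results}

\subsection{The theorem of Scholze and Pilloni--Stroh}

Fix $N\ge3$ prime to $p$ and a compatible system of roots of unity in $K$. Let $A_m$ be the moduli space of principally polarized abelian $g$-folds with symplectic level $Np^m$ structure. A fixed smooth projective cone decomposition gives projective toroidal compactifications $\overline A_m$. These form a tower, which is \'etale over $A_0$. Let $G$ be the semi-abelian scheme over $\overline A_0$, and let $\E$ be its bundle of invariant differentials.

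\begin{thm}[{\cite[\S3.3]{Sch15}, \cite{PS16}; see also \cite[\S4.4]{BP21}}]\label{thm:HT}
There is a period map $\theta$ for $\E$ on $\overline A_\infty$ with the following properties at each point $y\in A_\infty$.
\begin{enumerate}
\item Under the identification $\Lambda=T_pG_y$, the subspace $W_y$ is the Hodge--Tate filtration of $G_y$. In particular, it is compatible with product decompositions of $G_y$.
\item If $G_y$ does not have potentially good reduction, then $W_y\cap\Lambda\ne0$.
\end{enumerate}
\end{thm}

In the usual language, $y\mapsto W_y$ is the Hodge--Tate period map to the Lagrangian Grassmannian, and $\E$ is the pullback of the tautological quotient bundle. Pilloni and Stroh construct $\theta$ modulo $p^m$ on a formal model of $\overline A_m$, so the sections $\theta(u)$ are analytic in our sense. Part (2) follows from \cite[Proposition 3.3.1]{Sch15}, which shows that $W_y$ contains the Tate module of the toric part of the Raynaud extension.

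\begin{cor}\label{cor:irrational}
If $y\in\overline A_\infty$ and $W_y$ is irrational, then $y\in A_\infty$, and $G_y$ is geometrically indecomposable as a principally polarized abelian variety.
\end{cor}

\begin{proof}
Suppose that a Lagrangian $W$ contains a nonzero $u\in\Lambda$. For any linear form $\phi$ on $\Lambda$, the alternating form $\langle u,\cdot\rangle\wedge\phi$ vanishes on $W$. We can choose $\phi$ so that this form has rank $2<2g$. So $W$ is not irrational.

The locus of potentially good reduction in $A_0^{\an}$ is the generic fiber of a formal scheme of finite type, hence is compact. Let $O\subseteq\overline A_\infty$ be the preimage of its complement in $\overline A_0^{\an}$. Then $O$ is open and contains the boundary, and $O\cap A_\infty$ is dense in $O$. By Theorem \ref{thm:HT}(2) and the first paragraph, no point of $O\cap A_\infty$ has irrational $W_y$. By Proposition \ref{prop:open}, no point of $O$ does.

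Finally, a product decomposition of $G_y$ gives an orthogonal decomposition $\Lambda=\Lambda_1\oplus\Lambda_2$ with both summands nonzero, and a corresponding decomposition of $W_y$. If $e$ is the projection onto $\Lambda_1$, then the form $\langle e\,\cdot,e\,\cdot\rangle$ vanishes on $W_y$. It is not a multiple of $\langle\ ,\ \rangle$.
\end{proof}

\subsection{The unpointed case}\label{sec:unpointed}

Let $X$ be the moduli space of smooth curves of genus $g$ with symplectic level $N$ structure. It is a variety, finite \'etale over $\cM_g$, and it has a projective compactification carrying a stable curve \cite[2.24]{dJ96}. Normalize the closure of the graph of the Torelli map $X\to A_0$. This gives a normal projective variety $\overline X\supseteq X$ with morphisms
\[
\overline{\cM}_g\longleftarrow\overline X\longrightarrow\overline A_0 ,
\]
in which $X$ is exactly the locus of smooth curves. Since $\overline X$ is normal, the pullback of $G$ is the generalized Jacobian of the stable curve \cite[I.2.7]{FC90}. So the two meanings of $\E$ agree.

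Pull back the tower and the period map of Theorem \ref{thm:HT} to $\overline X$. The resulting tower is \'etale over $X$. The set $Z_P$ of Theorem \ref{thm:themain} is the subset of $\overline X_\infty$ defined in \S\ref{sec:planes}.

\begin{proof}[Proof of Theorem \ref{thm:themain}]
The generalized Jacobian of a singular stable curve either has a toric part or is a nontrivial product of principally polarized abelian varieties. By Corollary \ref{cor:irrational}, every $y\in\overline X_\infty$ with $W_y$ irrational therefore lies in $X_\infty$. In particular, $Z_P\subseteq X_\infty$.

The set $Z_P$ is closed in the compact space $\overline X_\infty$, and it is cut out by $2g-1$ equations by Proposition \ref{prop:equations}. By \cite[Theorem 4]{FP00} and Mumford's relation $\lambda_{g-1}^2=2\lambda_g\lambda_{g-2}$,
\[
\int_{\overline{\cM}_g}\lambda_g\lambda_{g-1}\lambda_{g-2}=\frac1{2\,(2g-2)!}\cdot\frac{|B_{2g-2}|}{2g-2}\cdot\frac{|B_{2g}|}{2g}\ne0 ,
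\]
where the $B_i$ are the Bernoulli numbers. Since $\overline X\to\overline{\cM}_g$ is surjective and generically finite, Theorem \ref{thm:nonempty} applies with $\gamma=\lambda_{g-2}$. Hence $Z_P\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Irrational planes $P$ exist by Lemma \ref{lem:exist}. By Theorem \ref{thm:themain}, each gives a complete subvariety at infinite level of dimension $(3g-3)-(2g-1)=g-2$. With Theorem \ref{thm:upper}, this proves $r_\infty(g)=g-2$.

The set of $y\in X_\infty$ with $W_y$ irrational is open, and it is nonempty because it contains $Z_P$. So it contains $O_\infty$ for a nonempty open set $O$ of some finite level. Let $\Omega$ be the image of $O$ in $\M_g^{\an}$. It is open, since $\M_g$ is the quotient of that level by a finite group. A $K$-point of $\Omega$ lifts to a point $y\in O_\infty$ with $\cH(y)=K$. By Lemma \ref{lem:exist}, $W_y$ contains an irrational plane $P$, and then $y\in Z_P$.
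\end{proof}

\subsection{The pointed case}

In genus $0$, a differential with simple poles is determined by its residues, and its zeros provide new points away from the poles. In higher genus one has to normalize the differential. Over $\mathbb{C}$ one can ask for real periods, as in \cite{GK09}, but the result does not vary holomorphically. At infinite level there is an analytic normalization. The limit that gives it is a form in families of the constructions of \cite{Col84} and \cite[\S3.2]{SW13}.

\begin{prop}\label{prop:third}
Let $f:C\to S$ be a family of smooth $n$-pointed curves, and let $a_1,\dots,a_n$ be integers with sum $0$. On some \'etale tower over $S$, the bundle $f_*\omega(\sum D_i)$ has an analytic section $\eta$ with residue $a_i$ along $D_i$ for every $i$.
\end{prop}

\begin{proof}
Let $J\to S$ be the Jacobian, and let $J^\natural$ be the group scheme of line bundles with connection. It is an extension of $J$ by the vector group $\E$ \cite{MM74}. Put $\xi=\cO(\sum a_iD_i)\in J(S)$. The connections on $\xi$ are the operators $d+\eta$, where $\eta$ is a section of $\omega(\sum D_i)$ with residues $a_i$. So we must lift $\xi$ analytically to $J^\natural$.

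Let $S_m\subseteq J$ be the preimage of $\xi$ under multiplication by $p^m$. These schemes form an \'etale tower, with transition maps given by multiplication by $p$. Let $U\subseteq S^{\an}$ be an affinoid domain. The part of $J^{\an}$ above $U$ is compact. Cover it by finitely many affinoid domains $J^\alpha$ on which $J^\natural\to J$ has sections $\sigma_\alpha$. The differences
\[
\sigma_\alpha(w)-\sigma_\beta(w)\qquad\text{and}\qquad p\,\sigma_\alpha(w)-\sigma_\beta(pw)
\]
are sections of $\E$ over compact sets, so their norms are bounded by a constant $R$.

A point $y\in U_\infty$ is a sequence $(\xi_m)$ with $\xi_0=\xi$ and $p\xi_{m+1}=\xi_m$. Choose $\alpha_m$ with $\xi_m\in J^{\alpha_m}$, and put $\eta_m=p^m\sigma_{\alpha_m}(\xi_m)$. Each $\eta_m$ lies above $\xi$, and
\[
\|\eta_{m+1}-\eta_m\|\le|p|^mR .
\]
Hence $\eta_m$ converges to a lift $\eta(y)$ of $\xi$. Changing $\alpha_m$ moves $\eta_m$ by at most $|p|^mR$, so the limit does not depend on these choices. Applying this to the union of two covers shows that it does not depend on the $J^\alpha$, the $\sigma_\alpha$ or $U$ either. Finally, above the affinoid domain $U_m\cap J^\alpha$, the section $\eta$ differs from $p^m\sigma_\alpha$ by at most $|p|^mR$. Thus $\eta$ is analytic.
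\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lift}]
To include the case $n=1$, we work on a double cover. After a finite \'etale surjective base change, there is an \'etale double cover $C'\to C$ with connected fibers in which each $D_i$ splits into two sections. We may also give $C'$ a level $N$ structure. Let $\iota$ be the covering involution.

By Proposition \ref{prop:third}, on some \'etale tower there is an analytic differential $\eta$ on $C'$ with residues $1$ and $-1$ along the two sections above each $D_i$. Take the fiber product of this tower with the tower of level structures of $C'$, so that Theorem \ref{thm:HT} provides a period map $\theta$ for $C'$. Choose a $K$-point $x'$ of $C'_\infty$ above $x$. On the fiber through $x'$, every regular differential has the form $\theta(v)$, and the canonical system has no base points. So after adding a suitable $\theta(v)$ to $\eta$, we may assume that $\eta$ vanishes at $x'$. The residues are unchanged.

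The product $\eta\cdot\iota^*\eta$ is an analytic section of the line bundle $\omega(\sum D_i)^{\otimes2}$ on $C_\infty$. Let $T$ be its zero set, which contains the image of $x'$. Under the residue trivialization, the section equals $-1$ along each $D_i$, so $T$ misses the marked points. On each fiber it is a nonzero section of a line bundle of positive degree. Hence the fibers of $T\to S_\infty$ are finite and nonempty. This map is proper because $T$ is closed in $C_\infty$.
\end{proof}

\begin{cor}\label{cor:lift}
Let $n\ge1$, and let $x$ be a $K$-point of $\M_{g,n}$. If its image in $\M_g$ lies on a complete subvariety of dimension $d$ at infinite level, then $x$ lies on one of dimension $d+1$.
\end{cor}

\begin{proof}
For $n=1$, take the preimage in the universal curve. For the step from $n$ to $n+1$, let $Z\subseteq Y_\infty$ be a complete subvariety of $\cM_{g,n}$ through the image of $x$. Apply Theorem \ref{thm:lift} to the family $C\to Y$ and the last marked point of $x$, and pass to the fiber product of the two towers. The scheme $Y'=C\setminus\bigcup D_i$ is quasi-finite over $\cM_{g,n+1}$. The points of $Y'_\infty$ lying above both $Z$ and $T$ form a compact set containing a point above $x$. The ambient dimension and the number of equations have each increased by one.
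\end{proof}

Theorem \ref{thm:main2} now follows. Its first assertion combines Theorem \ref{thm:main1}, Corollary \ref{cor:lift} and Theorem \ref{thm:upper}. Its second assertion combines Corollary \ref{cor:lift} with Prior Results \ref{Pthm:results}(2).

\subsection{Comparison with finite level}\label{sec:finite}

The set $Z_P$ is not the preimage of a subset of any finite level. If it were, it would be stable under an open subgroup of $\mathrm{Sp}(\Lambda)$. For $y\in Z_P$, the Lagrangian $W_y$ would then contain all translates of $P$ under this subgroup, and these span $\Lambda\otimes K$.

There is also no general principle that turns complete subvarieties at infinite level into algebraic ones of the same dimension, as abelian varieties show.

\begin{rmk}
Let $v\in\Lambda\otimes K$ have coordinates that are linearly independent over $\Q_p$, and let $Z_v\subseteq\overline A_\infty$ be the zero set of $\theta(v)$. It is compact and cut out by $g$ equations. It is nonempty, by Theorem \ref{thm:nonempty} applied to $\overline X$ and an isotropic plane containing $v$. No nonzero vector of $\Lambda$ is orthogonal to $v$, so $W_y\cap\Lambda=0$ on $Z_v$. This last condition is open, by the argument of Proposition \ref{prop:open}. As in Corollary \ref{cor:irrational}, it follows that $Z_v$ misses the boundary.

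Thus the moduli space of principally polarized abelian $g$-folds has complete subvarieties of codimension $g$ at infinite level. Keel and Sadun \cite{KS03} proved that for $g\ge3$ it has no algebraic ones in characteristic $0$; see \cite{GMST24} for the exact algebraic bound.
\end{rmk}

A passage from Theorem \ref{thm:main1} to the algebraic problem would therefore have to use something particular to curves. The first case is the following, and a positive answer would give $r(4)=2$ in characteristic $0$.

\begin{prob}
Let $g=4$ and let $P$ be an irrational plane. Does every neighborhood of the image of $Z_P$ in $\M_4^{\an}$ contain a complete algebraic surface?
\end{prob}

\end{document}
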